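\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dB}{\dot{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\n}[1]{\|#1\|}

\begin{document}
\title[Stationary flows in the half space: a short proof]
{A short proof of the critical well-posedness of the stationary
Navier--Stokes equations in the half space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
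We give a short proof of Fujii's theorem that the Dirichlet problem for the
stationary Navier--Stokes equations in $\R^n_+$, $n\geq3$, has a unique small
solution for small data in scaling critical Besov spaces.
The full range of exponents is covered.
We reduce the forced Stokes problem to first order ordinary differential
equations in the normal variable, which are solved one after another, so no
Stokes kernel is computed.
The bilinear estimate is proved with one auxiliary exponent and no division
into cases.
The same contraction yields Fujii's asymptotic profile as $x_n\to\infty$ for
$n\geq4$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
We study the boundary value problem
\begin{equation}\label{eq:NS}
    \begin{cases}
        -\Delta u+\div(u\otimes u)+\nabla P=\div F, & \qquad x\in\R^n_+,\\
        \div u=0, & \qquad x\in\R^n_+,\\
        u(x',0)=a(x'), & \qquad x'\in\R^{n-1},
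    \end{cases}
\end{equation}
in $\R^n_+=\R^{n-1}\times(0,\infty)$, $n\geq3$.
The boundary velocity $a$ and the matrix field $F$ are given, with
$(\div F)_k=\sum_\ell\partial_\ell F_{k,\ell}$, and one looks for the velocity
$u$ and the pressure $P$.
Our purpose is to simplify the proof of the well-posedness theorem of Fujii
\cite{Fujii}, which is set in spaces invariant under the scaling
$u\mapsto\lambda u(\lambda\,\cdot)$ of \eqref{eq:NS}.

In the whole space, Kaneko--Kozono--Shimizu \cite{KKS} constructed small
stationary solutions in the critical spaces $\dB^{n/p-1}_{p,r}(\R^n)$ for
$p<n$; see Tsurumi \cite{Tsu} for ill-posedness beyond this range.
In the half space, Ukai \cite{Ukai} found a solution formula for the
nonstationary Stokes system, and a version with source terms is given by
Danchin--Zhang \cite{DZ}.
Stationary flows were studied by Kang--Miura--Tsai \cite{KMT} through pointwise
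bounds on the Green tensor, and in the half plane by Guillod--Wittwer
\cite{GW}, who treat the normal variable as time.

Fujii also treats $x_n$ as time, and his is the only earlier proof of the
theorem that we know.
It combines a linear and a bilinear estimate with the contraction principle.
For the linear estimate, the force is reflected, the whole space Stokes
solution is computed componentwise in terms of five kernels, and its trace is
removed by solving a second Stokes problem.
The bilinear estimate uses Bony's decomposition, with three ranges of exponents
for the remainder.

We keep Fujii's spaces, the statements of his two estimates, and the final
contraction, and we replace the proofs of both estimates.
Put $D_\pm=|\nabla'|\pm\partial_{x_n}$, so that $-\Delta=D_-D_+$.
The main step is to cancel $D_-$ from the entire forced Stokes system, pressure
included.
On each dyadic range of tangential frequencies we have $\div=D_-Q$ with a
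bounded operator $Q$.
Writing $P=D_-\pi$, we are left with
\begin{equation}\label{eq:idea}
    g=QF,\qquad D_+\pi=-Qg,\qquad D_+u=g-\nabla\pi .
\end{equation}
These are two initial value problems in $x_n$.
The initial value of $u$ is $a$, and that of $\pi$ is chosen to make $\div u$
vanish.
This replaces the reflection, the Helmholtz projection, the five kernels and
the boundary corrector.
For the product, we group the terms $\Delta_kf\,\Delta_\ell g$ by their higher
frequency, and one choice of H\"older exponent handles all of them.
The asymptotic profile is identified by exhibiting a closed set which the
contraction preserves.

The tools themselves are classical.
The factorization of $\Delta$ underlies \cite{Ukai}, and \cite{Fujii} uses it
for the unforced system.
Choosing the boundary value of the pressure so that $\div u$ vanishes on the
boundary is the idea of the influence matrix method of Kleiser--Schumann
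\cite{KS}.
The grouping of the product is a standard variant of Bony's decomposition
\cite{Bony}.
No result of \cite{Fujii}, and no estimate for the Stokes system or for
products in Besov spaces, is assumed below.

We write $d=n-1$ and $t=x_n$.
A prime on a vector or a differential operator denotes its tangential part.
Constants $C$ depend only on $n$, the exponents and the fixed cut-off
functions.

Section \ref{sec:main} contains the definitions and statements.
The Stokes problem is solved in Section \ref{sec:lin}.
Section \ref{sec:pf} proves the bilinear estimate and the two theorems.

\section{Main results}\label{sec:main}
Let $\Delta_jf=\varphi_j*f$, $j\in\Z$, be the Littlewood--Paley blocks in
$x'\in\R^d$.
Thus $\widehat{\varphi_j}=\widehat{\varphi_0}(2^{-j}\cdot)$, the function
$\widehat{\varphi_0}$ is smooth and supported in
$\mathcal{A}=\{1/2\leq|\xi|\leq2\}$, and $\sum_j\widehat{\varphi_j}=1$ away
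from the origin.
Abbreviate $L^\kappa L^p=L^\kappa(0,\infty;L^p(\R^d))$.
For fixed $p$ and $r$, and for $1\leq\kappa\leq\infty$, set
\begin{align*}
    \n{a}_{\dB^s_{p,r}}
    &=\bigl\|2^{sj}\n{\Delta_ja}_{L^p}\bigr\|_{\ell^r(\Z)},\\
    \n{u}_{X_\kappa}
    &=\bigl\|2^{(\frac dp+\frac1\kappa-1)j}
        \n{\Delta_ju}_{L^\kappa L^p}\bigr\|_{\ell^r(\Z)},\\
    \n{F}_{Y_\kappa}
    &=\bigl\|2^{(\frac dp+\frac1\kappa-2)j}
        \n{\Delta_jF}_{L^\kappa L^p}\bigr\|_{\ell^r(\Z)}.
\end{align*}
In the notation of \cite{Fujii}, $X_\kappa$ and $Y_\kappa$ are the
Chemin--Lerner spaces \cite{CL}
\[
    \widetilde{L^\kappa_{x_n}}
    (\dB_{p,r}^{\frac{n-1}{p}+\frac1\kappa-1})_{x'}(\R^n_+)
    \qquad\text{and}\qquad
    \widetilde{L^\kappa_{x_n}}
    (\dB_{p,r}^{\frac{n-1}{p}+\frac1\kappa-2})_{x'}(\R^n_+).
\]
They are Banach spaces.
On functions independent of $t$, the norms of $X_\infty$ and $Y_\infty$ are
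those of $\dB^{d/p-1}_{p,r}$ and $\dB^{d/p-2}_{p,r}$.

Bernstein's inequality \cite[Lemma 2.1]{BCD} states that
$\n{f}_{L^\rho}\leq C\lambda^{d/p-d/\rho}\n{f}_{L^p}$ if
$p\leq\rho\leq\infty$ and $\supp\widehat f\subset\{|\xi|\leq\lambda\}$.
Hence
\begin{equation}\label{eq:Bern}
    \n{\Delta_ju}_{L^\kappa L^\rho}
    \leq C2^{(1-\frac1\kappa-\frac d\rho)j}\n{u}_{X_\kappa},
    \qquad p\leq\rho\leq\infty,
\end{equation}
and the same holds for $Y_\kappa$ with an extra factor $2^j$.
Taking $\rho=\infty$, we see that $\sum_j\Delta_jf$ converges as a tempered
distribution if $f\in Y_\kappa$, or if $f\in X_\kappa$ and $\kappa\geq2$.
As usual, we identify a class modulo polynomials in $x'$ with this
representative.

By a \emph{solution} we mean a field $u$ which satisfies the differential
equations in the sense of distributions, for some distribution $P$, and such
that $u(t)\to a$ in $\mathscr{S}'(\R^d)$ as $t\downarrow0$ outside a null set.
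The fields in the next theorem are locally square integrable (Lemma
\ref{lemm:bilin}), so $u\otimes u$ is a pointwise product.

\begin{thm}[Fujii \cite{Fujii}]\label{thm:1}
Let $n\geq3$ and $1\leq q,r\leq\infty$.
Put $m=\max\{2,q\}$, let $m'$ be its H\"older conjugate, and assume that
\begin{equation}\label{eq:hyp}
    1\leq p<m'(n-1),\qquad\text{and}\qquad q<\infty\ \text{ if }\ n=3.
\end{equation}
There are $\delta_0,\varepsilon_0>0$, depending only on $n,p,q,r$, with the
following property.
If $a\in\dB^{d/p-1}_{p,r}$ and $F\in Y_q$ satisfy
\[
    \n{a}_{\dB^{d/p-1}_{p,r}}+\n{F}_{Y_q}\leq\delta_0,
\]
then \eqref{eq:NS} has exactly one solution $u\in X_m$ with
$\n{u}_{X_m}\leq\varepsilon_0$.
This solution also belongs to $X_\infty$.
\end{thm}

\begin{rem}
The exponent $m$ is called $q_*$ in \cite{Fujii}.
Uniqueness is proved among distributional solutions, with no condition on the
pressure.
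Its proof uses only the dyadic blocks of the equations, so it also applies
when they are read modulo polynomials in $x'$.
\end{rem}

The second theorem concerns forces $\bar F=\bar F(x')$ independent of $t$.
For a matrix $G$, write $G'=\{G_{k,\ell}\}_{k,\ell\leq d}$ and
$G_n=(G_{n,1},\dots,G_{n,d})$.
The limit system, posed in $\R^d$, is
\begin{equation}\label{eq:limit}
    \begin{cases}
        -\Delta'\bar u'+\div'(\bar u'\otimes\bar u')+\nabla'\bar P
            =\div'\bar F',\\
        -\Delta'\bar u_n+\div'(\bar u_n\bar u')=\div'\bar F_n,\\
        \div'\bar u'=0.
    \end{cases}
\end{equation}
Let $\one_R$ denote the indicator function of $\{t>R\}$.

\begin{thm}[Fujii \cite{Fujii}]\label{thm:2}
Let $n\geq4$, $1\leq p<n-1$, $q=\infty$ and $1\leq r<\infty$.
There are $\delta_1\in(0,\delta_0]$ and $\varepsilon_1\in(0,\varepsilon_0]$,
depending only on $n,p,r$, such that if
\[
    \n{a}_{\dB^{d/p-1}_{p,r}}+\n{\bar F}_{\dB^{d/p-2}_{p,r}}\leq\delta_1,
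\]
then \eqref{eq:limit} has exactly one solution with
$\n{\bar u}_{\dB^{d/p-1}_{p,r}}\leq\varepsilon_1$, and the solution $u$ of
Theorem \ref{thm:1} with data $(a,\bar F)$ satisfies
\[
    \lim_{R\to\infty}\n{\one_R(u-\bar u)}_{X_\infty}=0.
\]
\end{thm}

From now on we assume the hypotheses of Theorem \ref{thm:1}.

\section{Linear analysis}\label{sec:lin}
A vector distribution $v$ on $\R^n_+$ is a gradient if and only if
$\curl v:=\{\partial_kv_\ell-\partial_\ell v_k\}_{k,\ell}$ vanishes; this is
Poincar\'e's lemma for distributions \cite[Chapter II]{Sch}.
The Stokes problem can therefore be written as
\begin{equation}\label{eq:Stokes}
    \curl(\Delta u+\div F)=0,\qquad\div u=0,\qquad u(0)=a.
\end{equation}
We first solve it for functions of $t$ with values in the Banach space
\[
    E=\{f\in L^p(\R^d)\ ;\ \supp\widehat f\subset\mathcal{A}\}.
\]
Fix $\chi\in C_c^\infty(\{1/4<|\xi|<4\})$ equal to $1$ near $\mathcal{A}$.
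A Fourier multiplier whose symbol $\mu$ is smooth away from the origin acts on
$E$ by convolution with $k=\mathscr{F}^{-1}[\chi\mu]$.
Integration by parts gives $|k(x')|\leq C\n{\chi\mu}_{C^{2d}}(1+|x'|^2)^{-d}$,
so
\begin{equation}\label{eq:mult}
    \n{\mu(D')}_{E\to E}\leq\n{k}_{L^1}\leq C\n{\chi\mu}_{C^{2d}}.
\end{equation}
In particular $\nabla'$, $\Lambda:=|\nabla'|$ and $\Lambda^{-1}$ are commuting
bounded operators on $E$, and
\begin{equation}\label{eq:decay}
    \n{e^{-t\Lambda}}_{E\to E}\leq C(1+t)^{2d}e^{-t/4},\qquad t\geq0.
\end{equation}

Let $D_\pm=\Lambda\pm\partial_t$, so that $-\Delta=D_-D_+$.
We write $L^\kappa(E)$ and $W^{1,\kappa}(E)$ for the $E$-valued spaces on
$(0,\infty)$, where $1\leq\kappa\leq\infty$.
For $f\in L^\kappa(E)$ and $b\in E$, put
\begin{equation}\label{eq:ODE}
\begin{aligned}
    Tf(t)&=\int_0^\infty e^{-s\Lambda}f(t+s)\,ds,\\
    v(t)&=e^{-t\Lambda}b+\int_0^te^{-s\Lambda}f(t-s)\,ds.
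\end{aligned}
\end{equation}
Then $D_-Tf=f$, while $v$ is the solution of $D_+v=f$, $v(0)=b$.
Both lie in $L^\kappa(E)$ by \eqref{eq:decay}, and so do their derivatives, by
the equations.
Thus
\begin{equation}\label{eq:ODEest}
\begin{aligned}
    \n{Tf}_{W^{1,\kappa}(E)}&\leq C\n{f}_{L^\kappa(E)},\\
    \n{v}_{W^{1,\kappa}(E)}&\leq C\bigl(\n{b}_E+\n{f}_{L^\kappa(E)}\bigr).
\end{aligned}
\end{equation}
Recall that $W^{1,\kappa}(E)$ embeds into the bounded continuous functions on
$[0,\infty)$, and hence into $L^\sigma(E)$ for $\kappa\leq\sigma\leq\infty$.

\begin{lemm}\label{lemm:exist}
For $a\in E$ and $F\in L^\kappa(E)$, problem \eqref{eq:Stokes} has a solution
with
\[
    \n{u}_{W^{1,\kappa}(E)}\leq C\bigl(\n{a}_E+\n{F}_{L^\kappa(E)}\bigr).
\]
If $\kappa=\infty$ and $\n{\one_RF}_{L^\infty(E)}\to0$ as $R\to\infty$, then
$\n{u(t)}_E\to0$ as $t\to\infty$.
\end{lemm}

\begin{proof}
For a vector field $f$, define
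\[
    Bf=\div'f'+\Lambda f_n,\qquad Qf=TBf-f_n.
\]
Both operators are bounded on $L^\kappa(E)$, and
$D_-Qf=Bf-D_-f_n=\div f$.
Let $g=QF$, with $Q$ applied to each row, so that $D_-g=\div F$.
Solve in turn
\begin{alignat}{2}
    D_+\pi&=-Qg,&\qquad
    \pi(0)&=a_n-\Lambda^{-1}\bigl(\div'a'+(TBg)(0)\bigr),\label{eq:pi}\\
    D_+u&=g-\nabla\pi,&\qquad u(0)&=a.\label{eq:u}
\end{alignat}
By \eqref{eq:ODEest}, the data control $\pi(0)$ in $E$, then $\pi$ in
$W^{1,\kappa}(E)$, hence $\nabla\pi$ in $L^\kappa(E)$, and finally $u$ in
$W^{1,\kappa}(E)$.

Applying $D_-$ to \eqref{eq:u} gives $-\Delta u+\nabla(D_-\pi)=\div F$.
Applying $\div$ to it gives
\[
    D_+\div u=\div g+D_-D_+\pi=\div g-D_-Qg=0.
\]
Moreover, substituting $\partial_tu_n$ from \eqref{eq:u} and then
$\partial_t\pi$ from \eqref{eq:pi}, we find
\[
    \div u=\div'u'-\Lambda u_n+\Lambda\pi+TBg.
\]
The right-hand side is in $W^{1,\kappa}(E)$, and it vanishes at $t=0$ by the
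choice of $\pi(0)$.
Hence $\div u=0$.

For the last assertion, note that both expressions in \eqref{eq:ODE} tend to
zero as $t\to\infty$ when $f$ is bounded and tends to zero, by dominated
convergence.
So $g$, $Qg$, $\pi$, $\partial_t\pi=-\Lambda\pi-Qg$ and $u$ successively
inherit this property from $F$.
\end{proof}

\begin{lemm}\label{lemm:uniq}
If $u\in L^\kappa(E)$ solves \eqref{eq:Stokes} with $a=0$ and $F=0$, then
$u=0$.
\end{lemm}

\begin{proof}
The operator $D_-$ is injective on finite sums $v$ of $t$-derivatives, of any
order, of functions in $L^\kappa(E)$.
Indeed, let $D_-v=0$ and $\eta\in C_c^\infty(0,\infty)$.
The $E$-valued function $w(s)=\langle v,\eta(\cdot-s)\rangle$ is bounded for
$s\geq0$ and satisfies $\partial_sw=\Lambda w$.
Therefore $\langle v,\eta\rangle=w(0)=e^{-s\Lambda}w(s)$, which tends to zero
as $s\to\infty$.

The field $\Delta u$ is curl free and divergence free, so $\Delta^2u=0$.
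Cancelling the factors $D_-$ in $\Delta^2u=0$ and in $\curl\Delta u=0$, we
obtain
\[
    D_+^2u=0,\qquad\curl D_+u=0.
\]
The first equation and $u(0)=0$ give $u=te^{-t\Lambda}b$ with $b\in E$.
At $t=0$, the condition $\div u=0$ reads $b_n=0$.
The second equation now gives $\partial_t(e^{-t\Lambda}b')=0$, that is,
$\Lambda b'=0$.
Thus $b=0$.
\end{proof}

The other frequencies are reached by dilation.

\begin{lemm}\label{lemm:lin}
Let $1\leq\kappa\leq m$, $a\in\dB^{d/p-1}_{p,r}$ and $F\in Y_\kappa$.
Then \eqref{eq:Stokes} has exactly one solution $u=\U[a,F]$ in $X_m$, and
\[
    \n{u}_{X_m}+\n{u}_{X_\infty}
    \leq C\bigl(\n{a}_{\dB^{d/p-1}_{p,r}}+\n{F}_{Y_\kappa}\bigr).
\]
If $\kappa=\infty$, $r<\infty$ and $\n{\one_RF}_{Y_\infty}\to0$ as
$R\to\infty$, then $\n{\one_Ru}_{X_\infty}\to0$.
\end{lemm}

\begin{proof}
If $u$ is the difference of two solutions, Lemma \ref{lemm:uniq} applies to
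each $(\Delta_ju)(2^{-j}x)$.
This proves uniqueness.

Let $v_j$ be the solution given by Lemma \ref{lemm:exist} for the data
$(\Delta_ja)(2^{-j}x')$ and $2^{-j}(\Delta_jF)(2^{-j}x)$.
Then $u_j(x)=v_j(2^jx)$ solves \eqref{eq:Stokes} with data
$(\Delta_ja,\Delta_jF)$, and its tangential frequencies lie in
$2^j\mathcal{A}$.
For $\sigma\in\{m,\infty\}$, the embedding
$W^{1,\kappa}(E)\subset L^\sigma(E)$ and a change of variables give
\begin{equation}\label{eq:block}
    2^{\frac j\sigma}\n{u_j}_{L^\sigma L^p}
    \leq C\Bigl(\n{\Delta_ja}_{L^p}
    +2^{(\frac1\kappa-1)j}\n{\Delta_jF}_{L^\kappa L^p}\Bigr).
\end{equation}
By Bernstein's inequality, $\n{u_j}_{L^\infty L^\infty}=O(2^j)$.
Together with the frequency localization, this shows that $u=\sum_ju_j$
converges in $\mathscr{S}'(\R^d)$ uniformly in $t\geq0$.
So $u$ solves \eqref{eq:Stokes}, including the boundary condition.
Since $\Delta_ku=\sum_{|j-k|\leq2}\Delta_ku_j$, the estimate follows on
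multiplying \eqref{eq:block} by $2^{(d/p-1)j}$ and taking $\ell^r$ norms.

Under the last hypothesis, Lemma \ref{lemm:exist} gives
$\n{\one_Ru_j}_{L^\infty L^p}\to0$ for every $j$, and we conclude by dominated
convergence in $\ell^r$.
\end{proof}

\section{Proofs of main theorems}\label{sec:pf}
It remains to estimate the nonlinear term.
Put $\theta=1-1/m\in[1/2,1]$.
The two conditions in \eqref{eq:hyp} then read
\begin{equation}\label{eq:theta}
    \frac dp>\theta,\qquad d>2\theta,
\end{equation}
and the regularity indices of $X_m$ and $Y_{m/2}$ are $d/p-\theta$ and
$d/p-2\theta$.

\begin{lemm}\label{lemm:bilin}
All $f,g\in X_m$ are locally square integrable, and
\[
    \n{fg}_{Y_{m/2}}\leq C\n{f}_{X_m}\n{g}_{X_m}.
\]
\end{lemm}

\begin{proof}
Normalize $\n{f}_{X_m}=\n{g}_{X_m}=1$.
Use \eqref{eq:Bern} with the exponent $\max\{p,2\}<d/\theta$ for $j>0$, and
with the exponent $4d>d/\theta$ for $j\leq0$.
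It shows that $\sum_j\Delta_jf$ and $\sum_j\Delta_jg$ converge absolutely in
$L^m(0,\infty;L^2+L^{4d})$.
Hence $\sum_{k,\ell}\Delta_kf\,\Delta_\ell g$ converges absolutely to $fg$ in
$L^{m/2}(0,\infty;L^1+L^{2d})$.
In particular $fg$ has no polynomial part, and we may regroup the terms as
\[
    fg=\sum_{k\in\Z}h_k,\qquad
    h_k=\Delta_kf\,S_kg+\Delta_kg\,S_{k-1}f,\qquad
    S_k=\sum_{\ell\leq k}\Delta_\ell.
\]
The frequencies of $h_k$ lie in $\{|\xi|\leq2^{k+2}\}$, so $\Delta_jh_k=0$ for
$k<j-3$.

Fix $0<\eta<\min\{\theta,d/p-\theta\}$, and define $\rho\in(p,\infty]$ by
\[
    \frac d\rho=\min\Bigl\{d-\frac dp,\ \theta-\eta\Bigr\}.
\]
By \eqref{eq:theta}, this exponent satisfies
\[
    \frac d\rho<\theta,\qquad
    \frac1\tau:=\frac1p+\frac1\rho\leq1,\qquad
    \gamma:=\frac dp+\frac d\rho-2\theta>0.
\]
The first inequality allows us to sum \eqref{eq:Bern} over $j\leq k$:
\[
    \n{S_kf}_{L^mL^\rho}+\n{S_kg}_{L^mL^\rho}
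    \leq C2^{(\theta-\frac d\rho)k}.
\]
H\"older's inequality therefore gives
$\n{h_k}_{L^{m/2}L^\tau}\leq C2^{-\gamma k}c_k$, where
\[
    c_k=2^{(\frac dp-\theta)k}
    \bigl(\n{\Delta_kf}_{L^mL^p}+\n{\Delta_kg}_{L^mL^p}\bigr),
    \qquad\n{c}_{\ell^r}\leq2.
\]
Since $\tau\geq1$, Young's inequality gives
$\n{\Delta_j}_{L^\tau\to L^p}\leq C2^{jd/\rho}$.
Consequently
\[
    2^{(\frac dp-2\theta)j}\n{\Delta_j(fg)}_{L^{m/2}L^p}
    \leq C\sum_{k\geq j-3}2^{-\gamma(k-j)}c_k.
\]
As $\gamma>0$, the right-hand side has $\ell^r$ norm at most $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Apply Lemma \ref{lemm:lin} with $\kappa=q$, and then with $\kappa=m/2$ in
combination with Lemma \ref{lemm:bilin}.
This shows that
\[
    \Phi(v)=\U[a,F]-\U[0,v\otimes v]
\]
maps $X_m$ into $X_m\cap X_\infty$, and it gives a constant $C_0$ such that
\begin{align*}
    \n{\U[a,F]}_{X_m}
    &\leq C_0\bigl(\n{a}_{\dB^{d/p-1}_{p,r}}+\n{F}_{Y_q}\bigr),\\
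    \n{\U[0,v\otimes w]}_{X_m}&\leq C_0\n{v}_{X_m}\n{w}_{X_m}.
\end{align*}
A field $u\in X_m$ solves \eqref{eq:NS} if and only if $u-\Phi(u)$ solves
\eqref{eq:Stokes} with zero data.
By the uniqueness in Lemma \ref{lemm:lin}, which also makes $\U$ linear, this
means that $u=\Phi(u)$.

Take $\varepsilon_0=1/(4C_0)$ and $\delta_0=1/(8C_0^2)$, and let
$\mathcal{B}=\{v\in X_m\ ;\ \n{v}_{X_m}\leq\varepsilon_0\}$.
For $v,w\in\mathcal{B}$ we have
$\n{\Phi(v)}_{X_m}\leq C_0\delta_0+C_0\varepsilon_0^2\leq\varepsilon_0$ and
\[
    \n{\Phi(v)-\Phi(w)}_{X_m}\leq2C_0\varepsilon_0\n{v-w}_{X_m}
    =\tfrac12\n{v-w}_{X_m}.
\]
So $\Phi$ has exactly one fixed point $u$ in $\mathcal{B}$, and
$u=\Phi(u)\in X_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Here $m=\infty$.
We first construct $\bar u$ by the usual whole space argument, as in
\cite{KKS}.
With $\mathbb{P}'=I+\nabla'\Lambda^{-2}\div'$, let
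\[
    MG=\Lambda^{-2}\bigl(\mathbb{P}'\div'G',\ \div'G_n\bigr).
\]
The symbol of $M$ is homogeneous of degree $-1$.
By \eqref{eq:mult} and dilation, $M$ is bounded from $\dB^{d/p-2}_{p,r}$ to
$\dB^{d/p-1}_{p,r}$.
The field $MG$ solves the linear part of \eqref{eq:limit} with force $G$.
It is the only solution in $\dB^{d/p-1}_{p,r}$, because the difference of two
solutions is biharmonic in $\R^d$, so all its blocks vanish.
Thus \eqref{eq:limit} is equivalent to $\bar u=M(\bar F-\bar u\otimes\bar u)$.
Lemma \ref{lemm:bilin} applies to functions independent of $t$, so the
preceding contraction works for this equation with some constant $C_1\geq C_0$
in place of $C_0$.
It gives the unique solution $\bar u$, with $\varepsilon_1=1/(4C_1)$ and
$\delta_1=1/(8C_1^2)$.

Now regard $\bar u$ as an element of $\mathcal{B}$.
It solves \eqref{eq:NS} with data $(\bar u,\bar F)$, so
$\bar u=\U[\bar u,\bar F-\bar u\otimes\bar u]$.
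For the map $\Phi$ with data $(a,\bar F)$, it follows that
\[
    \Phi(v)-\bar u=\U[a-\bar u,G],\qquad
    G=(\bar u-v)\otimes\bar u+v\otimes(\bar u-v).
\]
The set
\[
    \mathcal{K}=\Bigl\{v\in\mathcal{B}\ ;\
    \lim_{R\to\infty}\n{\one_R(v-\bar u)}_{X_\infty}=0\Bigr\}
\]
is closed and contains $\bar u$.
If $v\in\mathcal{K}$, Lemma \ref{lemm:bilin} gives
\[
    \n{\one_RG}_{Y_\infty}
    \leq C\varepsilon_0\n{\one_R(v-\bar u)}_{X_\infty}\to0,
\]
and so $\Phi(v)\in\mathcal{K}$ by the last assertion of Lemma \ref{lemm:lin}.
Hence the fixed point $u=\lim_{k\to\infty}\Phi^k(\bar u)$ belongs to
$\mathcal{K}$.
\end{proof}

\end{document}
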